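\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem,float}
\usepackage{algorithm,algorithmic}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcF}{\mathcal F}
\title{A Short Proof that Simple Strategy-Iteration with Dantzig's Rule is not Strongly Polynomial on Turn-Based Deterministic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mei proved that simple strategy iteration with Dantzig's rule is not strongly polynomial on discounted turn-based deterministic games, even when every cost lies in $\{-1,0,1\}$. We give a short, self-contained proof. In our games every cycle has cost zero, and this makes Dantzig's rule switch the improvable state of largest value. Three lemmas then show that the method runs through a binary counter. With unrestricted costs, we recover the count of $2^h-1$ iterations on $4h+2$ states. With unit weights, the same lemmas apply, and a trisection argument supplies the costs. This also raises the lower bound on $n$ states from $2^{\Omega(n^{1/5})}$ to $2^{\Omega(n^{1/3})}$. A small change gives the exponential lower bound for long-run average costs.
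\end{abstract}

\section{Introduction}\label{sec:intro}

In a turn-based deterministic zero-sum game (TBDG), two players move a token along the edges of a finite directed graph. Player~1 minimizes the discounted sum of the edge costs, and Player~2 maximizes it. Simple strategy iteration with Dantzig's rule repeatedly switches Player~1 to an action of most negative reduced cost and lets Player~2 respond optimally.

Several positive results are known for this method. Jia, Wen, and Ye~\cite{jwy} bounded its iteration count by a polynomial in the size of the graph and $1/(1-\gamma)$, where $\gamma$ is the discount factor. Strongly polynomial bounds independent of $\gamma$ were obtained by Post and Ye~\cite{py} for one player, and by Mei, Sun, and Ye~\cite{msy} for games in which no cycle contains states of both players.

On the negative side, exponentially long sequences of improving switches in acyclic two-player games go back at least to Bj\"orklund and Vorobyov~\cite{bv}. The difficulty is to make Dantzig's rule follow such a sequence, and Mei~\cite{mei} overcame it as follows. Each action of Player~1 enters a \emph{gate}, where Player~2 may either exit or return the token. One geometric sequence of exit costs creates a binary counter, and a second sequence of return costs orders the pivots. This gives $2^h-1$ iterations on $4h+2$ states. For unit weights, that is, costs in $\{-1,0,1\}$, Mei realizes both sequences on $\Theta(h^5)$ states by evaluating a polynomial with a high-order zero at one at powers of $\gamma$. Zhong and Ye~\cite{zy} use a similar substitution for Howard's policy iteration. Independently of Mei, Qiao and Yao~\cite{qy} showed that gates with rank-dependent return rewards let Dantzig's rule simulate Bland's rule. Combined with a perturbation estimate and an acyclic counter, this gives an exponential lower bound with unrestricted costs.

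In this paper, we show that the return costs are unnecessary. If returning is free and all exit values are positive, then the reduced cost of an improving action is simply $-(1-\gamma^2)$ times the value of its state. In our counter these values are already in the right order. Only one sequence of costs remains, and its terms need only grow geometrically and be comparable on the scale $1/(1-\gamma)$. Such a sequence can be found among the differences of a large set of numbers by repeated trisection. We obtain all three lower bounds of~\cite[Theorems~1, 2, and~4]{mei}. In each case the pivots and counter strategies are unique and there are exactly $2^h-1$ iterations.
\begin{itemize}
\item With unrestricted costs, the game has $4h+2$ states and $8h+2$ actions, as in~\cite{mei}. Its only nonzero costs are $3,3^2,\ldots,3^{h+1}$.
\item With unit weights, the game has $\Theta(h^3)$ states instead of $\Theta(h^5)$, and the discount factor has $O(h^2)$ bits instead of $O(h^3\log h)$. It is a special case of the same construction, so it needs no separate analysis of the algorithm.
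\item With long-run average costs, the same graph gives the exponential lower bound for the Dantzig counterpart studied in~\cite{mei}.
\end{itemize}

The four-state levels, the sign recursion behind the counter, and the encoding of costs along paths are adapted from~\cite{mei}. The reduced-cost formula in Lemma~\ref{lem:values} is the case of the clipping identity of~\cite{qy} in which returns are free. Lemma~\ref{lem:order} and the method of its proof are due to Borwein, Erd\'elyi, and K\'os~\cite{bek}; Asadi et al.~\cite{acss} combined it with a Taylor estimate like ours to prove an upper bound for strategy iteration. To our knowledge, ordering the pivots by the state values alone and finding the costs by trisection are new. The only outside facts we use are the Bellman equations and basic properties of Chebyshev polynomials.

Section~\ref{sec:prelim} fixes the notation and states the method. Sections~\ref{sec:real}, \ref{sec:unit}, and~\ref{sec:mean} treat unrestricted costs, unit weights, and long-run average costs, respectively. Section~\ref{sec:conclusion} contains closing remarks.

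\section{Preliminaries and the simple strategy-iteration method}\label{sec:prelim}

A TBDG has a set $\mcS=\mcS^1\cup\mcS^2$ of $n$ states, divided between the two players, a total of $m$ actions, and a discount factor $\gamma\in(0,1)$. Each state $s$ has a nonempty set $\mcA_s$ of actions. An action $e$ has a cost $c_e$ and a successor $t(e)$. A strategy of a player selects one action at each of that player's states. Given strategies $\sigma$ and $\tau$ of Players~1 and~2, the value of a state is $\sum_{j\geq0}\gamma^jc_{e_j}$, where $e_0,e_1,\ldots$ are the actions played from that state. We call $\tau$ an \emph{optimal counter strategy} against $\sigma$ if it maximizes the values of all states.

For a fixed $\sigma$, Player~2 faces a discounted Markov decision process. Hence the Bellman equations
\begin{equation}\label{eq:bellman}
v(s)=c_{\sigma_s}+\gamma v(t(\sigma_s))\quad\forall s\in\mcS^1,\qquad
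v(s)=\max_{e\in\mcA_s}\{c_e+\gamma v(t(e))\}\quad\forall s\in\mcS^2
\end{equation}
have a unique solution $v$. The optimal counter strategies are exactly the strategies that attain every maximum in \eqref{eq:bellman}, and $v$ is their value vector; see~\cite[Section~6.2]{puterman}. The \emph{reduced cost} of an action $e\in\mcA_s$ is $c_e+\gamma v(t(e))-v(s)$, which vanishes if $e$ is selected. The method of~\cite{jwy,mei} is as follows.

\begin{algorithm}[H]
\caption{Simple strategy iteration with Dantzig's rule}\label{alg:ssi}
\begin{algorithmic}[1]
\REQUIRE An initial strategy $\sigma$ of Player~1.
\STATE Find an optimal counter strategy $\tau$ against $\sigma$ and the values $v$.
\STATE If no action of Player~1 has negative reduced cost, return $(\sigma,\tau)$.
\STATE Switch $\sigma$ to an action of Player~1 of minimum reduced cost, and go to Step~1.
\end{algorithmic}
\end{algorithm}

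Each execution of Step~3 is one \emph{iteration}, and the entering action is its \emph{pivot}.

\section{An exponential lower bound with unrestricted costs}\label{sec:real}

We analyze a family of games with a path-length parameter $L$. The case $L=1$ gives the lower bound of this section, and a larger $L$ gives that of Section~\ref{sec:unit}.

\subsection{The construction of the $h$-level game}\label{subsec:construction}

Fix integers $h,L\geq1$. For a polynomial $F(x)=\sum_{j<L}f_jx^j$, an \emph{$F$-path} is a path of $L$ actions with costs $f_0,\ldots,f_{L-1}$, in this order. Its $L-1$ internal states are new, belong to Player~2, and have no other actions. Its discounted cost is $F(\gamma)$. When $L=1$, it is a single action.

Given polynomials $F_1,\ldots,F_{h+1}$ of degree less than $L$, we define the game $\mcG$ by Table~\ref{tab:game}; see also Figure~\ref{fig:level}. The states $p_i$ and $q_i$ are the \emph{gates} of level $i$. At a gate, Player~2 either \emph{exits} along the path or \emph{returns} to $a_i$. The game has
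\begin{equation}\label{eq:size}
n=(2h+1)(L+1)\ \text{ states}\qquad\text{and}\qquad m=n+4h\ \text{ actions}.
\end{equation}

\begin{table}[H]
\centering
\begin{tabular}{lcl}
\toprule
State & Owner & Choices\\
\midrule
$a_i$ & Player~1 & zero-cost actions to $p_i$ and to $q_i$\\
$b_i$ & Player~2 & zero-cost actions to $p_i$ and to $q_i$\\
$p_i$ & Player~2 & an $F_i$-path to $a_{i+1}$; a zero-cost action to $a_i$\\
$q_i$ & Player~2 & a $0$-path to $b_{i+1}$; a zero-cost action to $a_i$\\
$a_{h+1}$ & Player~1 & a zero-cost self-loop\\
$b_{h+1}$ & Player~2 & an $F_{h+1}$-path to $a_{h+1}$\\
\bottomrule
\end{tabular}
\caption{The game $\mcG$, where $1\leq i\leq h$.}\label{tab:game}
\end{table}

\begin{figure}[H]
\centering
\begin{tikzpicture}[>=Stealth,line width=.65pt,
every node/.style={font=\small},
st/.style={draw,minimum size=9mm,inner sep=0pt}]
\node[st,rectangle] (a) at (0,0) {$a_i$};
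\node[st,circle] (b) at (0,-2) {$b_i$};
\node[st,circle] (p) at (3.4,0) {$p_i$};
\node[st,circle] (q) at (3.4,-2) {$q_i$};
\node[st,rectangle] (an) at (6.8,0) {$a_{i+1}$};
\node[st,circle] (bn) at (6.8,-2) {$b_{i+1}$};
\draw[->] (a) -- (p);
\draw[->] (a) -- (q);
\draw[->] (b) -- (p);
\draw[->] (b) -- (q);
\draw[->,dashed] (p) to[bend right=25] (a);
\draw[->,dashed] (q) to[bend left=18] (a);
\draw[->,double] (p) -- node[above] {$w_i$} (an);
\draw[->,double] (q) -- (bn);
\end{tikzpicture}
\caption{Level $i$. Player~1 owns the squares. Dashed arrows are returns, and double arrows are paths of length $L$. Only the labeled path, of discounted cost $w_i=F_i(\gamma)$, has nonzero costs.}\label{fig:level}
\end{figure}

Let $w_i=F_i(\gamma)$ and $S=w_1+\cdots+w_{h+1}$. We assume that
\begin{equation}\label{eq:cond}
w_{i+1}\geq3w_i>0\quad\forall\,1\leq i\leq h,\qquad 3h(L+1)(1-\gamma)S\leq w_1.
\end{equation}
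Let $\beta=\gamma^{L+1}$ be the discount from one level to the next. Bernoulli's inequality gives $1-\beta^h\leq h(L+1)(1-\gamma)$, so \eqref{eq:cond} implies
\begin{equation}\label{eq:near}
(1-\beta^h)S\leq w_1/3,\qquad 2/3\leq\beta^h\leq\beta\leq\gamma^2.
\end{equation}
The initial strategy $\sigma_0$ selects $q_h$ at $a_h$, and $p_i$ at $a_i$ for every $i<h$.

\subsection{Values, reduced costs, and counter strategies}\label{subsec:values}

Fix any strategy $\sigma$ of Player~1 and let $v$ solve \eqref{eq:bellman}. Then $v(a_{h+1})=0$ and $v(b_{h+1})=w_{h+1}$. For $1\leq i\leq h$, the values of entering $p_i$ or $q_i$ and then exiting are
\[
x_i=\gamma w_i+\beta v(a_{i+1}),\qquad y_i=\beta v(b_{i+1}),
\]
respectively. With this notation, the Bellman equations at the gates read
\begin{equation}\label{eq:gates}
\gamma v(p_i)=\max\{x_i,\gamma^2v(a_i)\},\qquad \gamma v(q_i)=\max\{y_i,\gamma^2v(a_i)\}.
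\end{equation}
Let $(z_i,z_i')=(x_i,y_i)$ if $\sigma$ selects $p_i$, and $(z_i,z_i')=(y_i,x_i)$ if it selects $q_i$. Let $r_i$ be the reduced cost of the unselected action at $a_i$.

\begin{lemma}\label{lem:values}
For every $1\leq i\leq h$, we have $x_i,y_i>0$ and
\[
v(a_i)=z_i,\qquad v(b_i)=\max\{x_i,y_i\},\qquad r_i=\max\{z_i'-z_i,\,-(1-\gamma^2)z_i\}.
\]
\end{lemma}

\begin{proof}
We use backward induction on $i$. Since $v(a_{i+1})\geq0$ and $v(b_{i+1})>0$, both $x_i$ and $y_i$ are positive. By \eqref{eq:gates}, $v(a_i)=\max\{z_i,\gamma^2v(a_i)\}$. Thus $v(a_i)$ is positive, so it exceeds $\gamma^2v(a_i)$ and must equal $z_i$. Using \eqref{eq:gates} again, we get $v(b_i)=\max\{x_i,y_i,\gamma^2z_i\}=\max\{x_i,y_i\}$ and $r_i=\max\{z_i',\gamma^2z_i\}-z_i$.
\end{proof}

In particular, $0\leq v(a_i)\leq v(b_i)$ at every level. Hence $v(b_i)\leq w_i+v(b_{i+1})$ for $i\leq h$, and all these values are at most $S$. We call level $i$ \emph{active} if $v(a_i)=v(b_i)$. For $i\leq h$, this says that Player~1 selects the gate with the larger exit value. Level $h+1$ is inactive. The next lemma determines the active levels.

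\begin{lemma}\label{lem:parity}
For every $1\leq i\leq h$, we have $|x_i-y_i|\geq\gamma w_i$. Moreover, level $i$ is active if and only if $\sigma$ selects an odd number of the gates $q_i,\ldots,q_h$.
\end{lemma}

\begin{proof}
We again use backward induction. By definition,
\[
x_i-y_i=\gamma w_i-\beta\bigl(v(b_{i+1})-v(a_{i+1})\bigr).
\]
If level $i+1$ is active, then $x_i-y_i=\gamma w_i$. If it is inactive, then $v(b_{i+1})-v(a_{i+1})$ equals $w_{h+1}$ when $i=h$ and $|x_{i+1}-y_{i+1}|$ when $i<h$. In both cases it is at least $\gamma w_{i+1}\geq3\gamma w_i$, so $\beta\geq2/3$ gives $x_i-y_i\leq-\gamma w_i$. This proves the inequality and shows that $x_i>y_i$ exactly when level $i+1$ is active. Hence levels $i$ and $i+1$ have the same status if $\sigma$ selects $p_i$, and opposite statuses if it selects $q_i$. The parity rule follows because level $h+1$ is inactive.
\end{proof}

We can now identify the pivot.

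\begin{lemma}\label{lem:pivot}
If no level is active, then no action of Player~1 has negative reduced cost. Otherwise, the unique pivot is at $a_i$, where $i$ is the smallest active level. In both cases the optimal counter strategy is unique.
\end{lemma}

\begin{proof}
If level $i\leq h$ is inactive, then $r_i=z_i'-z_i>0$. If it is active, then \eqref{eq:near} and Lemma~\ref{lem:parity} give
\begin{equation}\label{eq:clip}
(1-\gamma^2)z_i\leq(1-\beta^h)S\leq w_1/3<\gamma w_i\leq z_i-z_i',
\end{equation}
so $r_i=-(1-\gamma^2)v(b_i)<0$ by Lemma~\ref{lem:values}. Thus Dantzig's rule chooses an active level that maximizes $v(b_i)$.

Let $i<j$ be active levels. Since $v(a_j)=v(b_j)$, we have $v(b_{j-1})\geq x_{j-1}\geq\beta(w_1+v(b_j))$. Also, $v(b_k)\geq y_k=\beta v(b_{k+1})$ for every $k\leq h$. Therefore
\[
v(b_i)\geq\beta^h\bigl(w_1+v(b_j)\bigr)\geq\tfrac23w_1+v(b_j)-(1-\beta^h)S>v(b_j),
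\]
where the last two inequalities follow from $v(b_j)\leq S$ and \eqref{eq:near}. This identifies the pivot.

It remains to check that Player~2 has no ties. At the selected gate of level $i$, we have $z_i>\gamma^2z_i$. At the other gate, we have $z_i'>z_i>\gamma^2z_i$ if the level is inactive, and $z_i'<\gamma^2z_i$ by \eqref{eq:clip} if it is active. The two actions at $b_i$ have values $z_i$ and $z_i+r_i$, and $r_i\neq0$.
\end{proof}

\subsection{The exponential lower bound}\label{subsec:count}

\begin{proposition}\label{prop:count}
Suppose that \eqref{eq:cond} holds. Then every strategy of Player~1 in $\mcG$ has a unique optimal counter strategy. Started from $\sigma_0$, Algorithm~\ref{alg:ssi} has a unique pivot at every iteration and performs exactly $2^h-1$ iterations.
\end{proposition}

\begin{proof}
Uniqueness is Lemma~\ref{lem:pivot}. Let $C=\sum_{i\text{ active}}2^{i-1}$. By Lemma~\ref{lem:parity}, the levels $1,\ldots,h$ are all active under $\sigma_0$, so initially $C=2^h-1$. By the same lemma, a switch at $a_i$ reverses the statuses of levels $1,\ldots,i$ and of no others. By Lemma~\ref{lem:pivot}, the algorithm switches at the smallest active level. Each iteration therefore subtracts one from $C$, and the algorithm stops exactly when $C=0$.
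\end{proof}

\begin{theorem}\label{thm:real}
For every integer $h\geq1$, there are a TBDG and an initial strategy with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The game has $n=4h+2$ states and $m=8h+2$ actions. Its costs are nonnegative integers and its discount factor is rational, each with $O(h)$ bits.
\item Every strategy of Player~1 has a unique optimal counter strategy. Algorithm~\ref{alg:ssi} has a unique pivot at every iteration and performs exactly $2^h-1$ iterations.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $L=1$, the constant polynomials $F_i=3^i$, and $\gamma=1-1/(h3^{h+2})$. Then $S<3^{h+2}/2$, so $3h(L+1)(1-\gamma)S<3=w_1$ and \eqref{eq:cond} holds. Apply \eqref{eq:size} and Proposition~\ref{prop:count}.
\end{proof}

\begin{corollary}
On TBDGs with $n$ states, Algorithm~\ref{alg:ssi} needs $2^{\Omega(n)}$ iterations in the worst case, so it is not strongly polynomial.
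\end{corollary}

\subsection{A two-level example}

For $h=2$, the nonzero costs are $3$, $9$, and $27$, and $\gamma=161/162$. Table~\ref{tab:example} shows the run. Initially, a switch at $a_2$ would lower $v(a_2)$ by about $18$, and a switch at $a_1$ would lower $v(a_1)$ by only about $3$. The free returns hide these gains, and $a_1$ is switched first because its value is larger.

\begin{table}[H]
\centering\small
\begin{tabular}{ccrrrrcc}
\toprule
Iterate & Selected gates & $v(a_1)$ & $v(a_2)$ & $r_1$ & $r_2$ & $C$ & Next switch\\
\midrule
0 & $p_1,q_2$ & $29.32$ & $26.67$ & $-0.36$ & $-0.33$ & 3 & $a_1$\\
1 & $q_1,q_2$ & $26.34$ & $26.67$ & $2.98$ & $-0.33$ & 2 & $a_2$\\
2 & $q_1,p_2$ & $26.34$ & $8.94$ & $-0.32$ & $17.72$ & 1 & $a_1$\\
3 & $p_1,p_2$ & $11.82$ & $8.94$ & $14.52$ & $17.72$ & 0 & none\\
\bottomrule
\end{tabular}
\caption{The run for $h=2$, rounded to two decimals.}\label{tab:example}
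\end{table}

\section{A superpolynomial lower bound with unit weights}\label{sec:unit}

Throughout this section, let
\[
L=32h^2,\qquad\delta=4^{-L},\qquad\gamma=1-\delta,
\]
and let $\mcF$ be the set of nonzero polynomials of degree less than $L$ with coefficients in $\{-1,0,1\}$. By Proposition~\ref{prop:count}, it suffices to find $F_1,\ldots,F_{h+1}\in\mcF$ that satisfy \eqref{eq:cond}.

\subsection{The choice of the path costs}

The \emph{order} of $F\in\mcF$ is the multiplicity of $1$ as a zero of $F$, which may be zero. We first recall from~\cite{bek} why few orders are possible.

\begin{lemma}\label{lem:order}
Every $F\in\mcF$ has order less than $16h$.
\end{lemma}

\begin{proof}
Dividing by a power of $x$, we may assume that $F=\sum_{j<L}f_jx^j$ has $|f_0|=1$. If $F$ has order $\rho$, then $\sum_jf_j\binom jk=F^{(k)}(1)/k!=0$ for all $k<\rho$. Hence $\sum_jf_jP(j)=0$ for every polynomial $P$ of degree less than $\rho$.

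Let $d=8h$. The Chebyshev polynomial $T_d$ satisfies $T_d(1)=1$, $T_d'(1)=d^2$, and $|T_d|\leq1$ on $[-1,1]$. Thus
\[
P(x)=\left(\frac{1-T_d(1-2x/L)}{2x/L}\right)^2
\]
is a polynomial of degree $2d-2$ with $P(0)=d^4=4L^2$ and $0\leq P(j)\leq L^2/j^2$ for $1\leq j<L$. Since $\sum_{j\geq1}j^{-2}<2$, we get $\sum_jf_jP(j)\neq0$. Therefore $\rho\leq2d-2$.
\end{proof}

Polynomials of equal order have comparable values at $\gamma$. We find many geometrically separated values and keep $h+1$ of the same order.

\begin{lemma}\label{lem:weights}
There are $F_1,\ldots,F_{h+1}\in\mcF$ whose values $w_i=F_i(\gamma)$ satisfy $w_{i+1}\geq3w_i>0$ for all $1\leq i\leq h$ and $w_{h+1}\leq2^{L+1}w_1$.
\end{lemma}

\begin{proof}
Let $F\in\mcF$ have order $\rho$, and write $F(1-t)=\sum_{k\geq\rho}\kappa_kt^k$. The $\kappa_k$ are integers, $\kappa_\rho\neq0$, and $\sum_k|\kappa_k|\leq\sum_{j<L}2^j<2^L$. Since $2^L\delta\leq1/2$, it follows that
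\begin{equation}\label{eq:taylor}
\delta^\rho/2\leq|F(\gamma)|\leq2^L\delta^\rho.
\end{equation}
In particular, $F(\gamma)\neq0$. Hence the $2^L$ sums $\sum_{j<L}u_j\gamma^j$ with $u_j\in\{0,1\}$ are distinct. Let $X_0$ be the set of these sums.

Given $X_k$, cut the interval $[\min X_k,\max X_k]$ into three equal parts, and let $X_{k+1}$ consist of the points of $X_k$ in a most populated part. For $0\leq k\leq L/2=16h^2$, we have $|X_k|\geq2^L/3^k>1$. The diameters of these $16h^2+1$ sets are therefore positive, and each is at most a third of the preceding one. Each diameter is a difference of two points of $X_0$, so it equals $F(\gamma)$ for some $F\in\mcF$. By Lemma~\ref{lem:order}, at most $16h$ orders occur, so $h+1$ of these polynomials have the same order. List them by increasing value at $\gamma$. Consecutive values have ratio at least $3$, and \eqref{eq:taylor} bounds the ratio of the last to the first by $2^{L+1}$.
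\end{proof}

As in~\cite{mei}, we only need the polynomials to exist, and we do not claim that they can be found in polynomial time.

\subsection{The superpolynomial lower bound}

\begin{theorem}\label{thm:unit}
For every integer $h\geq1$, there are a TBDG and an initial strategy with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The game has $n=(2h+1)(32h^2+1)$ states and $m=n+4h$ actions. Every cost lies in $\{-1,0,1\}$, and the discount factor is rational with $O(h^2)$ bits.
\item Every strategy of Player~1 has a unique optimal counter strategy. Algorithm~\ref{alg:ssi} has a unique pivot at every iteration and performs exactly $2^h-1$ iterations.
\end{enumerate}
\end{theorem}

\begin{proof}
Build $\mcG$ from the polynomials of Lemma~\ref{lem:weights}. Then $S\leq\frac32w_{h+1}\leq3\cdot2^Lw_1$, so
\[
3h(L+1)(1-\gamma)S\leq9h(L+1)2^{-L}w_1\leq w_1,
\]
where the last inequality follows from $9h\leq L$ and $L(L+1)\leq2^L$. Thus \eqref{eq:cond} holds. Apply \eqref{eq:size} and Proposition~\ref{prop:count}.
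\end{proof}

\begin{corollary}
On TBDGs with $n$ states and unit weights, Algorithm~\ref{alg:ssi} needs $2^{\Omega(n^{1/3})}$ iterations in the worst case, so it is not strongly polynomial on this class either.
\end{corollary}

\section{The Dantzig counterpart for mean-payoff TBDGs}\label{sec:mean}

We recall the method of~\cite[Section~5]{mei} for long-run average costs. Under a pair of strategies, let $g(s)$ be the average cost of the cycle reached from $s$. The \emph{bias} $v$ is defined by $v(s)=c_e-g(s)+v(t(e))$, where $e$ is the action selected at $s$, and by $v=0$ at the first state of each cycle in a fixed ordering of $\mcS$. Player~2 responds with a counter strategy that lexicographically maximizes $(g(s),v(s))$ at every state. Player~1 then switches to an action $e\in\mcA_s$, $s\in\mcS^1$, that lexicographically minimizes
\begin{equation}\label{eq:mean}
\bigl(g(t(e))-g(s),\ c_e-g(s)+v(t(e))-v(s)\bigr).
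\end{equation}
The method stops when the minimum is $(0,0)$.

Without discounting, free returns no longer order the pivots. Let $\widehat\mcG$ be the game of Theorem~\ref{thm:real} in which both returns of level $i$ have cost $-1/i$. It has $4h+2$ states, $8h+2$ actions, and rational costs with $O(h)$ bits.

\begin{theorem}\label{thm:mean}
For every integer $h\geq1$, each strategy of Player~1 in $\widehat\mcG$ has a unique lexicographically maximal counter strategy. Started from $\sigma_0$, the method has a unique pivot at every iteration and performs exactly $2^h-1$ iterations.
\end{theorem}

\begin{proof}
Fix $\sigma$. Every cycle other than the loop at $a_{h+1}$ has negative cost, and Player~2 can reach $a_{h+1}$ from every state. Thus any counter strategy has $g(s)\leq0$, with equality exactly when the play from $s$ reaches $a_{h+1}$. In that case the bias is the total cost of the play. Let $v(s)$ be the largest cost of a path from $s$ to $a_{h+1}$ that is consistent with $\sigma$. Then $v$ satisfies \eqref{eq:bellman} with $\gamma=1$. If a counter strategy attains all the maxima in \eqref{eq:bellman}, then its cycles have cost zero by telescoping, so it has $g=0$ and bias $v$. Conversely, a counter strategy with $g=0$ and bias $v$ attains these maxima. So these are exactly the lexicographically maximal counter strategies, and \eqref{eq:mean} reduces to Dantzig's rule with $\gamma=1$.

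Use the notation of Subsection~\ref{subsec:values} with $\gamma=\beta=1$. Now \eqref{eq:gates} holds with $v(a_i)-1/i$ in place of $\gamma^2v(a_i)$. The equation $v(a_i)=\max\{z_i,v(a_i)-1/i\}$ forces
\[
v(a_i)=z_i,\qquad v(b_i)=\max\{x_i,y_i\},\qquad r_i=\max\{z_i'-z_i,\,-1/i\}.
\]
The proof of Lemma~\ref{lem:parity} uses only the first two identities, the values at level $h+1$, $w_{i+1}\geq3w_i$, and $\beta\geq2/3$, so that lemma still holds. It gives $|z_i'-z_i|\geq3^i>1/i$. Hence $r_i=-1/i$ at active levels and $r_i>0$ at inactive ones, and the unique pivot is at the smallest active level. Player~2 has no ties, because $z_i-1/i$ differs from both $z_i$ and $z_i'$, and $r_i\neq0$. As in Proposition~\ref{prop:count}, each iteration subtracts one from $C$, which starts at $2^h-1$, and the method stops at $C=0$.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

One game and one condition, \eqref{eq:cond}, give both discounted lower bounds for simple strategy iteration with Dantzig's rule. Free returns make the rule prefer the improvable state of largest value, and this preference already drives a binary counter. Since the condition is loose, a counting argument meets it with unit weights and yields the bound $2^{\Omega(n^{1/3})}$. We do not know whether the exponent $1/3$ can be raised. For comparison, strategy iteration with simultaneous switches takes $n^{O(\sqrt n)}$ iterations with unit weights~\cite{acss}.

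\end{document}
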